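\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{question}{Question}
\DeclareMathOperator{\refl}{Refl}
\DeclareMathOperator{\pr}{Pr}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\id}{id}
\newcommand{\subs}{\subseteq}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of a coloring theorem]{Stationary reflection and strong colorings:\\ a short proof of a theorem of Eisworth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{square-brackets partition relations, successor of singular cardinal, club-guessing, stationary reflection}
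\subjclass{03E02}

\begin{abstract}
Eisworth showed that failures of simultaneous stationary reflection at the successor of a singular cardinal give rise to strong colorings. We give a short proof that treats all cofinalities at once. Its only nonelementary input is the existence of scales.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of Eisworth's~\cite{apal}, which turns a failure of simultaneous reflection at the successor of a singular cardinal into a strong negative partition relation. The main simplification is in the coloring. Where the earlier colorings follow a minimal walk along a specially prepared $C$-sequence, ours takes a single step, to the next point of a small set of ordinals. That set does not have to be closed, and as a result countable cofinality needs no separate treatment.

\begin{notation}
Throughout, $\mu$ is a singular cardinal, $\kappa=\cf(\mu)$, and $\lambda=\mu^+$. The letters $\theta$ and $\nu$ denote nonzero cardinals. We write $S^\lambda_{\geq\theta}$ for $\{\delta<\lambda:\cf(\delta)\geq\theta\}$, and similarly for $S^\lambda_{>\theta}$. Ideals on $\lambda$ are proper and contain the bounded sets. A set is \emph{positive} if it is not in the ideal under discussion, and \emph{almost all} means all outside a member of that ideal.
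\end{notation}

The relation $\lambda\nrightarrow[\lambda]^2_\theta$ says that some $c:[\lambda]^2\to\theta$ takes all $\theta$ values on the pairs from any unbounded subset of $\lambda$. We are concerned with the following strengthening, due to Shelah~\cite{cardarith}.

\begin{definition}
$\pr_1(\lambda,\lambda,\theta,\kappa)$, abbreviated $\pr_1(\theta)$, says that there is a $c:[\lambda]^2\to\theta$ with this property: for every sequence $\langle t_\alpha:\alpha<\lambda\rangle$ of pairwise disjoint members of $[\lambda]^{<\kappa}$ and every $\varsigma<\theta$, there are $\alpha<\beta$ such that $c$ is constantly $\varsigma$ on $t_\alpha\times t_\beta$.
\end{definition}

An empty $t_\alpha$ meets this demand vacuously, so we consider only nonempty sets. Call $\langle t_\alpha:\alpha<\lambda\rangle$ a \emph{block sequence} if, in addition, all members of $t_\alpha$ lie below all members of $t_\beta$ whenever $\alpha<\beta$. A bounded subset of $\lambda$ meets at most $\mu$ sets from a disjoint family, so every sequence as in the definition has a block subsequence. Hence it suffices to check $\pr_1(\theta)$ on block sequences. By merging colors, $\pr_1(\theta)$ implies $\pr_1(\nu)$ for $\nu\leq\theta$.

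\begin{definition}
A set $S\subs\lambda$ \emph{reflects at} $\gamma<\lambda$ if $\cf(\gamma)>\aleph_0$ and $S\cap\gamma$ is stationary in $\gamma$. The principle $\refl(<\kappa,S)$ says that any fewer than $\kappa$ stationary subsets of $S$ reflect at a common ordinal.
\end{definition}

Todor\v{c}evi\'c~\cite{acta} derived $\lambda\nrightarrow[\lambda]^2_\lambda$ from a nonreflecting stationary set, and Shelah~\cite{cardarith} proved $\pr_1(\kappa)$ outright. Eisworth's theorem obtains more than $\kappa$ colors from a failure of simultaneous reflection.

\begin{mainthm}
If $\theta<\mu$ and $\refl(<\kappa,S^\lambda_{\geq\theta})$ is false, then
\begin{enumerate}
\item $\pr_1(\lambda,\lambda,\theta,\kappa)$ holds.
\end{enumerate}
If $\refl(<\kappa,S^\lambda_{\geq\theta})$ is false for unboundedly many $\theta<\mu$, then
\begin{enumerate}
\setcounter{enumi}{1}
\item $\pr_1(\lambda,\lambda,\mu,\kappa)$ and $\lambda\nrightarrow[\lambda]^2_\lambda$ hold;
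\item $\pr_1(\lambda,\lambda,\lambda,\kappa)$ holds;
\item there is a $d:[\lambda]^3\to\lambda$ such that, for all pairwise disjoint finite sets $t_\alpha\subs\lambda$ $(\alpha<\lambda)$ and all $\varsigma<\lambda$, there are $\alpha<\beta<\gamma$ with $d$ constantly $\varsigma$ on $t_\alpha\times t_\beta\times t_\gamma$.
\end{enumerate}
\end{mainthm}

In~\cite{apal}, part (3) is proved for $\kappa>\aleph_0$, and part (4) is its substitute for $\kappa=\aleph_0$. Eisworth later extended (3) to countable cofinality in~\cite{more2}, so the statement above is known and only the proof is new. Related coloring theorems appear in Eisworth's~\cite{more1,idealized} and Rinot's~\cite{rinot}. The colorings in these four later papers still rest on ladder-swallowing $C$-sequences and elementary submodels, and on a separate theory of generalized walks when $\kappa=\aleph_0$. We need none of these, nor the least functions and off-center club-guessing of~\cite{apal}.

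\medskip
\noindent{\sf Outline of the proof}
\smallskip

\begin{itemize}
\item For any sufficiently complete and indecomposable ideal, a failure of $\refl(<\kappa,S^\lambda_{\geq\theta})$ yields $\theta$ positive sets with each ordinal in only finitely many of them (Section~2).
\item A weak club-guessing lemma provides such an ideal (Section~3).
\item For this ideal, $\theta$ positive sets with each ordinal in at most $\nu$ of them upgrade $\pr_1(\nu)$ to $\pr_1(\theta)$, whenever $\kappa\leq\nu\leq\mu$ (Section~5).
\end{itemize}
Section~4 proves the starting point $\pr_1(\kappa)$ from a scale. In Section~6 we apply the upgrade with $\nu=\kappa$ and then with $\nu=\mu$ to obtain the Main Theorem.

Several ideas are borrowed. The plan of linking a coloring to reflection through an indecomposable ideal is that of~\cite{apal}, which builds on Chapter~III of~\cite{cardarith} and on~\cite{nsbpr}. Our ideal is a simplified form of Shelah's $\id_p(\bar C,\bar I)$. Our guessing lemma is a weak form of results in~\cite{819,apal}, and is proved by Shelah's method of dropping into clubs and filling gaps. The walks in Section~2 are Todor\v{c}evi\'c's~\cite{acta}, and the function $\ell$ there is the lower trace called $\lambda_2$ in~\cite{chain}. Splitting a set by the values of $\sup(C_\beta\cap\delta)$ is done in~\cite{apal}, in the spirit of Hajnal's Ulam matrices~\cite{hajnal}. The sets $D_i(\xi)$ of Section~5 are what remains of ladder-swallowing, and they resemble Viale's covering matrices~\cite{viale}. Letting a coloring with $\kappa$ colors choose a parameter is a device from~\cite{819}. Passing from $\mu$ to $\mu^+$ colors by enumerating each ordinal is an old trick; see~\cite{535,more1}.

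\section{Indecomposability and reflection}

Call an ideal on $\lambda$ \emph{suitable} if it is $\kappa$-complete and is $\tau$-indecomposable, that is, closed under increasing unions of length $\tau$, for every regular $\tau$ with $\kappa<\tau<\lambda$. The next theorem takes the place of Sections~2 and~3 of~\cite{apal}.

\begin{theorem}\label{reflthm}
Let $I$ be a suitable ideal, let $\kappa<\theta<\mu$, and suppose that $\refl(<\kappa,S^\lambda_{\geq\theta})$ is false. Then there are positive sets $X_\epsilon$ $(\epsilon<\theta)$ such that $\{\epsilon:\beta\in X_\epsilon\}$ is finite for every $\beta<\lambda$.
\end{theorem}

\begin{proof}
Fix $\sigma<\kappa$ and stationary sets $S_j\subs S^\lambda_{\geq\theta}$ $(j<\sigma)$ with no common reflection point, and let $S$ be their union. For each nonzero $\gamma<\lambda$, choose a cofinal $C_\gamma\subs\gamma$ such that the set $\acc(C_\gamma)$ of its limit points below $\gamma$ is disjoint from some $S_j$. If $\cf(\gamma)>\aleph_0$, a club missing some $S_j$ will do. Otherwise take a cofinal set of order type at most $\omega$.

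For $\delta\in S$ and $\delta\leq\beta<\lambda$, the \emph{walk from $\beta$ toward $\delta$} begins with $\beta_0=\beta$. It stops at $\beta_k$ if $C_{\beta_k}\cap\delta$ is unbounded in $\delta$. If not, then $\beta_k>\delta$, and the walk moves down to $\beta_{k+1}=\min(C_{\beta_k}\setminus\delta)$. It must stop at some $\beta_n$, and we put
\[
n(\delta,\beta)=n,\qquad \ell(\delta,\beta)=\sup\Bigl(\delta\cap\bigcup_{k<n}C_{\beta_k}\Bigr)<\delta .
\]

\begin{lemma}\label{walklemma}
Let $\delta'\in S$ and $\delta'\leq\beta<\lambda$. Every $\delta\in S$ with $\ell(\delta',\beta)<\delta<\delta'$ satisfies $n(\delta,\beta)\geq n(\delta',\beta)$. Moreover, there is a $j<\sigma$ such that the inequality is strict for all such $\delta$ in $S_j$.
\end{lemma}

\begin{proof}
Let $\beta_0,\dots,\beta_n$ be the walk toward $\delta'$. For $k<n$, the set $C_{\beta_k}\cap\delta'$ is a bounded subset of $\delta$. So the walk toward $\delta$ also begins with $\beta_0,\dots,\beta_n$. Choose $j$ with $S_j\cap\acc(C_{\beta_n})=\emptyset$. If $\delta\in S_j$, then $C_{\beta_n}\cap\delta$ is bounded in $\delta$, because $\delta<\delta'\leq\beta_n$. The walk toward $\delta$ then takes at least one more step.
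\end{proof}

\noindent{\sf Case 1:} There is a $\delta\in S$ such that $\{\beta>\delta:\ell(\delta,\beta)>\eta\}$ is positive for every $\eta<\delta$.

\smallskip
Since $I$ is $\cf(\delta)$-indecomposable, for each $\eta<\delta$ there is an $\eta'<\delta$ such that $\{\beta>\delta:\eta<\ell(\delta,\beta)\leq\eta'\}$ is positive. As $\theta\leq\cf(\delta)$, we can iterate this to get an increasing sequence $\langle\eta_\epsilon:\epsilon<\theta\rangle$ in $\delta$ for which the sets
\[
X_\epsilon=\{\beta>\delta:\eta_\epsilon<\ell(\delta,\beta)\leq\eta_{\epsilon+1}\}
\]
are positive. These sets are pairwise disjoint.

\medskip
\noindent{\sf Case 2:} For each $\delta\in S$ there is an $\eta_\delta<\delta$ such that $\ell(\delta,\beta)\leq\eta_\delta$ for almost all $\beta$.

\smallskip
Apply Fodor's lemma to each $S_j$ and take a supremum. This gives one $\eta<\lambda$ such that $T_j=\{\delta\in S_j:\eta_\delta\leq\eta<\delta\}$ is stationary for all $j<\sigma$. For $\epsilon<\theta$, form a set $b_\epsilon$ by choosing a point from each $T_j$, with all points above those of the earlier sets. Put $\delta_\epsilon=\min(b_\epsilon)$ and
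\[
X_\epsilon=\{\beta>\sup(b_\epsilon):\ell(\delta,\beta)\leq\eta\text{ for all }\delta\in b_\epsilon\}.
\]
By $\kappa$-completeness, $X_\epsilon$ contains almost all $\beta$, so it is positive.

Suppose $\epsilon<\epsilon'$ and $\beta\in X_\epsilon\cap X_{\epsilon'}$. The set $b_\epsilon$ lies between $\ell(\delta_{\epsilon'},\beta)$ and $\delta_{\epsilon'}$ and meets every $S_j$. So Lemma~\ref{walklemma} gives a $\delta\in b_\epsilon$ with $n(\delta,\beta)>n(\delta_{\epsilon'},\beta)$. Since $\ell(\delta,\beta)\leq\eta<\delta_\epsilon\leq\delta$, the lemma also gives $n(\delta_\epsilon,\beta)\geq n(\delta,\beta)$. Thus $\epsilon\mapsto n(\delta_\epsilon,\beta)$ is strictly decreasing on $\{\epsilon:\beta\in X_\epsilon\}$, and this set is finite.
\end{proof}

\section{Club-guessing and the ideal}

We now fix a scale, the one result we quote. By Shelah's theorem (\cite[Chapter~II, \S1]{cardarith}; see also~\cite{handbook}), there are
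\begin{itemize}
\item an increasing sequence $\langle\mu_i:i<\kappa\rangle$ of regular cardinals greater than $\kappa$, with supremum $\mu$, and
\item a sequence $\langle f_\alpha:\alpha<\lambda\rangle$ that is increasing and cofinal in $(\prod_{i<\kappa}\mu_i,<^*)$.
\end{itemize}
Here $f<^*g$ means that $f(i)<g(i)$ for all sufficiently large $i<\kappa$. The functions $f_\alpha$ are used only in Section~4.

\begin{lemma}\label{guess}
There are sets $P_i(\delta)\subs S^\lambda_{>\mu_i}$ of size at most $\mu_i$, for $i<\kappa$ and $\delta<\lambda$, such that for every club $E\subs\lambda$ there is a $\delta<\lambda$ with $E\cap P_i(\delta)\neq\emptyset$ for all $i<\kappa$.
\end{lemma}

\begin{proof}
Suppose not. For each $\gamma<\lambda$, fix a cofinal $e_\gamma\subs\gamma$ of size $\cf(\gamma)$. We choose clubs $E_\epsilon$ by recursion on $\epsilon<\kappa^+$. At stage $\epsilon$, let $H^\epsilon_i(\delta)$ be the smallest set $H$ containing $\delta$ such that for all $\gamma\in H$,
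\begin{enumerate}
\item[(a)] $e_\gamma\subs H$ if $\cf(\gamma)\leq\mu_i$, and
\item[(b)] $\sup(E_{\epsilon'}\cap\gamma)\in H$ for all $\epsilon'<\epsilon$.
\end{enumerate}
This set has size at most $\mu_i$, and it grows with $\epsilon$. The sets $H^\epsilon_i(\delta)\cap S^\lambda_{>\mu_i}$ do not satisfy the lemma, so we can choose a club $E_\epsilon$ with
\begin{equation}\label{failure}
(\forall\delta<\lambda)(\exists i<\kappa)\bigl[E_\epsilon\cap H^\epsilon_i(\delta)\cap S^\lambda_{>\mu_i}=\emptyset\bigr].
\end{equation}

Since $\kappa^+<\lambda$, the intersection of all the $E_\epsilon$ is a club. For each $i<\kappa$, pick an $\eta_i$ in it with $\cf(\eta_i)>\mu_i$, and fix $\delta<\lambda$ above every $\eta_i$. For each $i$, the ordinal $\min(H^\epsilon_i(\delta)\setminus\eta_i)$ is nonincreasing in $\epsilon$, so it drops only finitely often. Hence there is one $\epsilon<\kappa^+$ such that, for all $i<\kappa$,
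\[
\gamma_i:=\min(H^\epsilon_i(\delta)\setminus\eta_i)=\min(H^{\epsilon+1}_i(\delta)\setminus\eta_i).
\]

We claim that $\gamma_i\in E_\epsilon\cap S^\lambda_{>\mu_i}$ for every $i$, which contradicts~\eqref{failure}. This is clear if $\gamma_i=\eta_i$. Otherwise $H^{\epsilon+1}_i(\delta)$ contains $\gamma_i$ and misses the nonempty interval $[\eta_i,\gamma_i)$. As $e_{\gamma_i}$ meets this interval, (a) shows that $\cf(\gamma_i)>\mu_i$. As $\sup(E_\epsilon\cap\gamma_i)\geq\eta_i$, (b) shows that $\sup(E_\epsilon\cap\gamma_i)=\gamma_i$, and so $\gamma_i\in E_\epsilon$.
\end{proof}

Fix sets $P_i(\delta)$ as in the lemma.

\begin{definition}\label{idealdef}
Let $I$ consist of those $X\subs\lambda$ for which there is a club $E\subs\lambda$ such that, for each $\delta<\lambda$, we have $X\cap E\cap P_i(\delta)=\emptyset$ for all sufficiently large $i<\kappa$.
\end{definition}

\begin{proposition}\label{idealprop}
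$I$ is a suitable ideal containing all nonstationary sets.
\end{proposition}

\begin{proof}
Clearly $I$ is closed under subsets and contains the nonstationary sets, and $\lambda\notin I$ by Lemma~\ref{guess}. Let $\tau<\lambda$ and $X_\epsilon\in I$ for $\epsilon<\tau$, and let $E$ be the intersection of witnessing clubs. Given $\delta$, choose $i_\epsilon<\kappa$ such that $X_\epsilon\cap E\cap P_i(\delta)=\emptyset$ for all $i\geq i_\epsilon$. If $\tau<\kappa$, then $\sup_\epsilon i_\epsilon<\kappa$ serves for $\bigcup_\epsilon X_\epsilon$. If $\tau>\kappa$ is regular and the $X_\epsilon$ increase, then some value of $i_\epsilon$ occurs for unboundedly many $\epsilon<\tau$, and that value serves for the union.
\end{proof}

\section{Scales}

The following is Conclusion~4.1 in Chapter~II of~\cite{cardarith}. To keep the paper self-contained we include the standard argument, phrased without elementary submodels.

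\begin{proposition}[Shelah]\label{base}
$\pr_1(\kappa)$ holds.
\end{proposition}

\begin{proof}
For $\zeta<\xi<\lambda$, let $\Gamma(\zeta,\xi)=\sup\{i<\kappa:f_\xi(i)\leq f_\zeta(i)\}<\kappa$. Let $p:\kappa\to\kappa$ take each value unboundedly often. We show that $p\circ\Gamma$ works. Fix a block sequence $\langle t_\alpha:\alpha<\lambda\rangle$ and $\varsigma<\kappa$.

Put $g_\alpha(i)=\min\{f_\zeta(i):\zeta\in t_\alpha\}$. As $|t_\alpha|<\kappa$, every $h\in\prod_i\mu_i$ satisfies $h<^*g_\alpha$ for all large $\alpha$. It follows that
\[
J=\{i<\kappa:\sup\nolimits_{\alpha<\lambda}g_\alpha(i)=\mu_i\}
\]
contains all large $i$: otherwise no $g_\alpha$ would dominate the function equal to $\sup_\alpha g_\alpha(i)$ off $J$ and to $0$ on $J$. For $i\in J$ and $\rho<\mu_i$, choose $\alpha(i,\rho)$ with $g_{\alpha(i,\rho)}(i)>\rho$. For $k<\kappa$, set
\[
h(k)=\sup\{f_\zeta(k): i\in J\cap k,\ \rho<\mu_i,\ \zeta\in t_{\alpha(i,\rho)}\}.
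\]
This is a supremum of fewer than $\mu_k$ ordinals below $\mu_k$, so $h\in\prod_k\mu_k$.

Choose $\beta<\lambda$ above all the $\alpha(i,\rho)$ with $h<^*g_\beta$. Then choose $i\in J$ such that $p(i)=\varsigma$ and $h(k)<g_\beta(k)$ for all $k>i$. Let $\rho=\sup\{f_\xi(i):\xi\in t_\beta\}<\mu_i$ and $\alpha=\alpha(i,\rho)$. For $\zeta\in t_\alpha$ and $\xi\in t_\beta$ we have
\[
f_\xi(i)\leq\rho<f_\zeta(i),\qquad\text{while}\qquad f_\zeta(k)\leq h(k)<f_\xi(k)\text{ for all }k>i.
\]
Thus $\Gamma(\zeta,\xi)=i$, and $p(\Gamma(\zeta,\xi))=\varsigma$.
\end{proof}

\section{The coloring}

From now on, ``positive'' refers to the ideal $I$ of Definition~\ref{idealdef}.

\begin{theorem}\label{upgrade}
Assume $\kappa\leq\nu\leq\mu$ and $\pr_1(\nu)$. Suppose there are positive sets $X_\varsigma$ $(\varsigma<\theta)$ such that $|\{\varsigma:\gamma\in X_\varsigma\}|\leq\nu$ for every $\gamma<\lambda$. Then $\pr_1(\theta)$ holds.
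\end{theorem}

\begin{proof}
Write each $\xi<\lambda$ as an increasing union $\bigcup_{i<\kappa}A_i(\xi)$ with $|A_i(\xi)|\leq\mu_i$, and let
\[
D_i(\xi)=\bigcup\{P_i(\delta):\delta\in A_i(\xi)\}.
\]
Then $|D_i(\xi)|\leq\mu_i$, and
\begin{equation}\label{absorb}
\delta<\xi\ \Longrightarrow\ P_i(\delta)\subs D_i(\xi)\text{ for all sufficiently large }i<\kappa.
\end{equation}
For each $\gamma<\lambda$, choose $\pi_\gamma:\nu\to\theta$ whose range includes $\{\varsigma:\gamma\in X_\varsigma\}$. Since $|\kappa\times\nu|=\nu$, there is a $c_0:[\lambda]^2\to\kappa\times\nu$ witnessing $\pr_1(\nu)$. For $\zeta<\xi<\lambda$, define
\begin{equation}\label{coloring}
c(\zeta,\xi)=\pi_\gamma(\iota),\quad\text{where }(i,\iota)=c_0(\zeta,\xi)\text{ and }\gamma=\min(D_i(\xi)\setminus\zeta).
\end{equation}
If $D_i(\xi)\setminus\zeta$ is empty, let $c(\zeta,\xi)=0$.

Fix a block sequence $\langle t_\alpha:\alpha<\lambda\rangle$ and $\varsigma<\theta$. Call $\gamma<\lambda$ \emph{reachable} if there are $i<\kappa$ and $\beta<\lambda$ such that
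\[
\cf(\gamma)>\mu_i,\qquad \gamma<\min(t_\beta),\qquad \gamma\in D_i(\xi)\text{ for all }\xi\in t_\beta.
\]
Given $\delta<\lambda$, take $t_\beta$ lying above $\delta$ and above $\bigcup_{i<\kappa}P_i(\delta)$. Since $|t_\beta|<\kappa$, it follows from~\eqref{absorb} that for all large $i$, every member of $P_i(\delta)$ is reachable. So the unreachable ordinals form a set in $I$. The reachable members of $X_\varsigma$ therefore form a positive set, and this set is stationary by Proposition~\ref{idealprop}.

For each reachable $\gamma\in X_\varsigma$, fix witnesses $i(\gamma)$ and $\beta(\gamma)$, and write $s_\gamma=t_{\beta(\gamma)}$. Choose $\iota(\gamma)<\nu$ with $\pi_\gamma(\iota(\gamma))=\varsigma$, and let
\[
\eta(\gamma)=\sup\Bigl(\gamma\cap\bigcup_{\xi\in s_\gamma}D_{i(\gamma)}(\xi)\Bigr).
\]
The union has size at most $\mu_{i(\gamma)}<\cf(\gamma)$, so $\eta(\gamma)<\gamma$. By Fodor's lemma, and since $\kappa,\nu<\lambda$, there is a stationary set $T$ on which $i(\gamma)$, $\iota(\gamma)$ and $\eta(\gamma)$ have constant values $i$, $\iota$ and $\eta$. After intersecting $T$ with a club, we have $s_\gamma\subs\gamma'$ whenever $\gamma<\gamma'$ are in $T$.

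Now $\langle s_\gamma:\gamma\in T\rangle$ is a block sequence. So there are $\gamma<\gamma'$ in $T$ such that $c_0$ is constantly $(i,\iota)$ on $s_\gamma\times s_{\gamma'}$. Let $\zeta\in s_\gamma$ and $\xi\in s_{\gamma'}$. Then $\eta<\gamma<\zeta<\gamma'$, while $D_i(\xi)$ contains $\gamma'$ and misses the interval $(\eta,\gamma')$. Hence
\[
\min(D_i(\xi)\setminus\zeta)=\gamma'\qquad\text{and}\qquad c(\zeta,\xi)=\pi_{\gamma'}(\iota)=\varsigma .
\]
Thus $c$ is constantly $\varsigma$ on $t_{\beta(\gamma)}\times t_{\beta(\gamma')}$, and $\beta(\gamma)<\beta(\gamma')$.
\end{proof}

\section{Conclusions}

\begin{proof}[Proof of the Main Theorem]
Proposition~\ref{base} gives $\pr_1(\kappa)$, which settles (1) for $\theta\leq\kappa$. For $\theta>\kappa$, Theorem~\ref{reflthm} applies to $I$ by Proposition~\ref{idealprop}. It gives $\theta$ positive sets with each ordinal in only finitely many of them. Theorem~\ref{upgrade} with $\nu=\kappa$ now yields $\pr_1(\theta)$.

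Next suppose that reflection fails for unboundedly many $\theta<\mu$. Choose such cardinals $\theta_i>\kappa$ $(i<\kappa)$ with supremum $\mu$, and apply Theorem~\ref{reflthm} to each of them. Together, the resulting sequences form a sequence of $\mu$ positive sets with each ordinal in at most $\kappa$ of them. Theorem~\ref{upgrade} with $\nu=\kappa$ yields $\pr_1(\mu)$.

Now apply Theorem~\ref{upgrade} with $\nu=\mu$ to the positive sets $X_\varsigma=\lambda\setminus\varsigma$ $(\varsigma<\lambda)$. Each $\gamma<\lambda$ belongs to $|\gamma+1|\leq\mu$ of these, so $\pr_1(\lambda)$ holds. Taking the $t_\alpha$ to be singletons, we get $\lambda\nrightarrow[\lambda]^2_\lambda$. This proves (2) and (3).

For (4), let $c$ witness $\pr_1(\lambda)$, and put $d(\epsilon,\zeta,\xi)=c(\epsilon,\zeta)$ for $\epsilon<\zeta<\xi$. Given the $t_\alpha$ and $\varsigma$, pass to a block subsequence. Find $\alpha<\beta$ in it with $c$ constantly $\varsigma$ on $t_\alpha\times t_\beta$, and let $\gamma$ be any later index of the subsequence.
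\end{proof}

Two later theorems of Eisworth also come out of this argument. First, the step from $\pr_1(\mu)$ to $\pr_1(\lambda)$ used no hypothesis about reflection. That implication was asked about in~\cite{apal} and proved in~\cite{more2}. Second, take $\nu=\kappa$ and let $\pi_\gamma$ be constantly $\gamma$ in~\eqref{coloring}. The proof of Theorem~\ref{upgrade}, run with any positive set in place of $X_\varsigma$ and with $\iota(\gamma)=0$, shows that $c$ is constant on some $t_\alpha\times t_\beta$ with value in that set. So almost every ordinal occurs as such a value, which is the coloring theorem of~\cite{idealized}.

Eisworth~\cite{impossible} and Rinot~\cite{rinot} went beyond the Main Theorem. Their results together derive $\pr_1(\lambda)$ from a failure of $\refl(<\kappa,\lambda)$, with no restriction on cofinalities. We have not reproved this, since Case~1 of Theorem~\ref{reflthm} uses $\cf(\delta)\geq\theta$.

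Finally, reflection enters our proof only to supply positive sets. An affirmative answer to the following variant of a question in~\cite{apal} would therefore prove $\pr_1(\lambda)$ in {\sf ZFC}.

\begin{question}
Can the sets $P_i(\delta)$ always be chosen so that there are $\mu$ positive sets with each ordinal in at most $\kappa$ of them?
\end{question}

\begin{thebibliography}{99}

\bibitem{nsbpr}
T.~Eisworth, \emph{A note on strong negative partition relations}, Fund. Math. \textbf{202} (2009), 97--123.

\bibitem{apal}
T.~Eisworth, \emph{Club-guessing, stationary reflection, and coloring theorems}, Ann. Pure Appl. Logic \textbf{161} (2010), 1216--1243; arXiv:0905.3754.

\bibitem{handbook}
T.~Eisworth, \emph{Successors of singular cardinals}, Handbook of Set Theory, Springer, Dordrecht, 2010, 1229--1350.

\bibitem{more1}
T.~Eisworth, \emph{Getting more colors}, arXiv:0912.5366.

\bibitem{more2}
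T.~Eisworth, \emph{A coloring theorem for successors of singular cardinals}, arXiv:1001.0194.

\bibitem{impossible}
T.~Eisworth, \emph{Simultaneous reflection and impossible ideals}, J. Symbolic Logic \textbf{77} (2012), 1325--1338.

\bibitem{idealized}
T.~Eisworth, \emph{On idealized versions of $\pr_1(\mu^+,\mu^+,\mu^+,\cf(\mu))$}, arXiv:1210.5759.

\bibitem{535}
T.~Eisworth and S.~Shelah, \emph{Successors of singular cardinals and coloring theorems~I}, Arch. Math. Logic \textbf{44} (2005), 597--618.

\bibitem{819}
T.~Eisworth and S.~Shelah, \emph{Successors of singular cardinals and coloring theorems~II}, J. Symbolic Logic \textbf{74} (2009), 1287--1309.

\bibitem{hajnal}
A.~Hajnal, \emph{Ulam-matrices for inaccessible cardinals}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{17} (1969), 683--688.

\bibitem{rinot}
A.~Rinot, \emph{Transforming rectangles into squares, with applications to strong colorings}, Adv. Math. \textbf{231} (2012), 1085--1099; arXiv:1103.2838.

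\bibitem{chain}
A.~Rinot, \emph{Chain conditions of products, and weakly compact cardinals}, Bull. Symb. Log. \textbf{20} (2014), 293--314.

\bibitem{cardarith}
S.~Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

\bibitem{acta}
S.~Todor\v{c}evi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\bibitem{viale}
M.~Viale, \emph{A family of covering properties}, Math. Res. Lett. \textbf{15} (2008), 221--238.

\end{thebibliography}

\end{document}
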